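# Uniform $L^\infty$ Bounds and Relaxation Limit for a Hydrodynamic Model for Semiconductors with General Doping and Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Cauchy problem of the one-dimensional Euler–Poisson model for semiconductors, Y.-G. Lu obtained an $L^\infty$ bound independent of the time $t$ and the relaxation time $\tau$, under sign and monotonicity conditions linking the damping, the doping and the field at infinity. We remove these conditions. The bound holds for every entropy solution, every $\gamma\ge1$ and every measurable damping coefficient between two positive constants. First, we treat finite mass and arbitrary integrable doping, where general convex pressures are also allowed. Second, we treat doping between two positive constants, with data that are merely bounded. This answers a question of Huang, Li, Yu and Yuan. Third, for finite mass we show that after a time $O(\tau)$ the bound no longer depends on the initial amplitude, and that its large-time value has the optimal order. Finally, we deduce the relaxation limit. The proof replaces the maximum principle by a Moser iteration on exponential entropies.

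**Key Words:** Entropy solution; Uniform $L^\infty$ estimate; Moser iteration; Cauchy problem; Hydrodynamic model for semiconductors; Relaxation limit

## 1. Introduction

We consider the system
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P(\rho))_x=\rho E-a(x)\frac{\rho u}{\tau},\qquad E_x=\rho-b(x)\tag{1.1}$$
on $\mathbb R\times(0,\infty)$ for the electron density $\rho$, the velocity $u$ and the electric field $E$. The initial data satisfy
$$\rho_0,u_0,E_0\in L^\infty(\mathbb R),\qquad \rho_0\ge0,\qquad E_0'=\rho_0-b.\tag{1.2}$$
With $m=\rho u$, the field is normalized by
$$E(x,t)=E_0(x)-\int_0^t m(x,t')\,dt'.\tag{1.3}$$
The damping coefficient is measurable and
$$0<a_0\le a(x)\le\Lambda a_0.\tag{1.4}$$
We assume (1.2)–(1.4) throughout, and study two classes of doping profiles:

**(I)** $b\in L^1(\mathbb R)$, and the mass $\mu=\int\rho_0\,dx$ is positive and finite;

**(II)** $b$ is measurable and $0<b_0\le b(x)\le b_1$.

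In case (I), (1.3) is the usual condition $E(-\infty,t)=E_-:=E_0(-\infty)$, and $|E|\le|E_-|+\mu+\|b\|_1$ (Lemma 6). In case (II) the mass is infinite and the bound on $E$ is part of the problem.

The pressure is the $\gamma$-law $P=\rho^\gamma/\gamma$ with $\gamma\ge1$ or, where stated, any function with
$$P\in C[0,\infty)\cap C^2(0,\infty),\quad P(0)=0,\quad P'>0,\quad P''\ge0,\quad \int_0^1\frac{\sqrt{P'(\rho)}}{\rho}\,d\rho<\infty.\tag{1.5}$$
Put $c=\sqrt{P'}$ and $h(\rho)=\int_0^\rho c(y)\,dy/y$, except that $h=\ln\rho$ when $\gamma=1$. The Riemann invariants are $h(\rho)\pm u$, and
$$\Sigma_M=\{(\rho,m):\rho>0,\ h(\rho)+|u|\le M\}\cup\{(0,0)\}$$
is compact and convex. Bounds on $h(\rho)+|u|$ are always meant a.e. on $\{\rho>0\}$.

The classical constructions of weak solutions, such as [MN1], give bounds that grow with $t$. These do not suffice for the relaxation limit, which takes place at times of order $1/\tau$. Marcati and Natalini [MN2] proved that limit assuming a uniform bound, and Jüngel and Peng [JP] used $L^p$ estimates instead. For the isothermal limit see [JR, XKLZ], and for large smooth isothermal solutions with small $\tau$ see [PSX, CJ].

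Huang, Li, Yu and Yuan [HLYY] obtained a time-independent bound on a bounded interval, for $\tau=1$, $1<\gamma\le3$ and positive doping. They asked for the same bound for the Cauchy problem [HLYY, Remark 1.1]. In case (I), Lu [Lu, Theorem 2] bounded viscous approximations independently of $t$ and $\tau$, provided that $a\in C^2$ and
$$b\ge0,\qquad \int_{\mathbb R}b\,dx<E_-,\qquad a'\le0,\qquad \Big[\frac1{a(x)}\Big(E_--\int_{-\infty}^xb\Big)\Big]'\ge0.\tag{1.6}$$
These conditions force $E>0$, which excludes equilibria of positive mass. For constant $a$ they force $b\equiv0$, although a variant allows $b\le0$. Time-independent estimates are also the subject of [FY, LT], whose precise hypotheses we have not been able to consult. To our knowledge, no bound uniform in both $t$ and $\tau$ was known for general $a$ and $b$.

We use two kinds of entropies. The first is the mechanical energy
$$\eta^*=\tfrac12\rho u^2+e(\rho),\qquad q^*=u(\eta^*+P),$$
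where $e=\rho\int_0^\rho P(y)y^{-2}dy$, or $e=\rho\ln\rho$ when $\gamma=1$. The second is the family
$$\eta_\beta^\pm=\rho\,\phi_\beta(\rho)e^{\pm\beta u},\qquad q_\beta^\pm=(u\pm c_\beta)\eta_\beta^\pm,\qquad c_\beta=\frac{\rho\phi_\beta'}{\beta\phi_\beta}\qquad(\beta>0).\tag{1.7}$$
Here $\phi_\beta$ is the positive solution of $\rho^2\phi'=\beta^2\int_0^\rho P'\phi$ specified in Section 2. All these are convex weak entropies.

**Definition 1.** A weak solution of (1.1)–(1.3) is an *entropy solution* if on each strip $\mathbb R\times(0,T)$ it takes values in some $\Sigma_M$, and
$$\iint\Big(\eta\varphi_t+q\varphi_x+\Big(E-\frac{au}\tau\Big)\eta_u\varphi\Big)dx\,dt+\int\eta(\rho_0,u_0)\varphi(x,0)\,dx\ge0\tag{1.8}$$
for $\eta=\eta^*$ and $\eta=\eta^\pm_\beta$, $\beta>0$, and all $0\le\varphi\in C_c^\infty(\mathbb R\times[0,\infty))$. Here $\eta_u$ is the derivative at fixed $\rho$.

Existence is essentially known in case (I) for smooth $a$. We prove it in the generality needed here.

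**Theorem 1.** *Let $\gamma\ge1$ and $\tau>0$. In cases (I) and (II) there is a global entropy solution.*

Our main result is the following.

**Theorem 2.** *Let $\gamma\ge1$ and assume (I) or (II). There is a constant $M$ such that every entropy solution with $0<\tau\le1$ satisfies*
$$h(\rho)+|u|\le M,\qquad |E|\le M\qquad\text{on }\mathbb R\times(0,\infty).\tag{1.9}$$
*It depends only on $P,a_0,\Lambda$, the $L^\infty$ norms of the data, and $\mu,\|b\|_1$ in case (I) or $b_0,b_1$ in case (II).*

*In case (I) this also holds for every pressure satisfying (1.5). More precisely, in case (I) let $\bar E>0$ be any bound for $|E|$, and choose $R$ with $2R\ge\|\rho_0\|_\infty$ and $RP'(R)\ge8000\Lambda\mu\bar E$. Then for every $\tau>0$,*
$$h(\rho)+|u|\le h(2R)+\|u_0\|_\infty+15\Lambda\max\{c(R),\,4\tau\bar E/a_0\}.\tag{1.10}$$

For $\gamma>1$, (1.9) bounds $\rho$ and $u$. For $\gamma=1$ it gives $\rho\le e^M$ and $|u|\le M-\ln\rho$. These are the estimates (1.28)–(1.29) of [Lu]. We prove them for entropy solutions themselves and make no claim about the viscous approximations.

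For finite mass, the initial amplitude is forgotten after an initial layer.

**Theorem 3.** *Let $\gamma\ge1$ and $\tau>0$, assume (I), and let $\bar E$ be as above. Put*
$$\rho_1=\Big(\frac{a_0\mu}\tau\Big)^{\frac2{\gamma+1}},\qquad A_0=\|u_0\|_\infty+\big(h(\|\rho_0\|_\infty)-h(\rho_1)\big)_+,\qquad t_*=\frac{64\,\tau A_0}{a_0\,c(\rho_1)}.$$
*There is $C=C(\gamma,\Lambda)$ such that every entropy solution satisfies, for $t>t_*$,*
$$h(\rho)+|u|\le h(\bar\rho(t))+60\Lambda\frac{\tau\bar E}{a_0},\qquad \bar\rho(t)=C\Big[(\mu\bar E)^{\frac1\gamma}+\Big(\frac{a_0\mu^2}{\tau t}\Big)^{\frac1{\gamma+1}}\Big].\tag{1.11}$$

**Theorem 4.** *Under the assumptions of Theorem 2, take entropy solutions with fixed data and $\tau\to0$. Put $(n^\tau,j^\tau,\Upsilon^\tau)(x,s)=(\rho,m/\tau,E)(x,s/\tau)$. Along a subsequence, $n^\tau\to n$ in $L^p_{loc}$ for all $p<\infty$, $j^\tau\rightharpoonup j$ in $L^2_{loc}$, and $\Upsilon^\tau\to\Upsilon$ locally uniformly. The functions $n,\Upsilon$ are bounded on $\mathbb R\times(0,\infty)$, $\Upsilon(\cdot,0)=E_0$, and in the sense of distributions*
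$$n_s+j_x=0,\qquad P(n)_x=n\Upsilon-a(x)j,\qquad \Upsilon_x=n-b(x).\tag{1.12}$$

**Remark 1.** Both time-independent terms in (1.11) have the optimal order.

(a) Let $\gamma>1$, $b=0$, $E_-=0$, $u_0=0$ and let $a$ be constant. Then $\bar E=\mu$ is admissible and $\int\rho E\,dx=\mu^2/2$. The mean velocity $\mu^{-1}\int m\,dx$ therefore equals $\frac{\tau\bar E}{2a}(1-e^{-at/\tau})$, or $\bar Et/2$ if $a=0$. In particular, (1.9) fails without damping and cannot be uniform as $\tau\to\infty$.

(b) Let $E=-\bar E\tanh(x/\delta)$ and $u=0$, and let $\rho$ be the even solution of $P(\rho)_x=\rho E$ with mass $\mu$. This is a steady entropy solution for $b=\rho-E_x\in L^1$, and $P(\rho(0))=\int_{-\infty}^0\rho E\,dx\to\mu\bar E/2$ as $\delta\to0$.

The time-dependent term in (1.11) is, up to a constant, the height of the Barenblatt solution of $a_0\rho_t=\tau P(\rho)_{xx}$ with mass $\mu$.

**Remark 2.** The proofs of (1.10) and (1.11) use only that the force is bounded. They therefore apply to each carrier of the bipolar model with finite masses and integrable doping, and to attractive forces.

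The proof rests on the observation that $(\eta_\beta^+,\eta_\beta^-)$ is a subsolution of a two-velocity kinetic model. An interaction estimate lets us pass from $\beta$ to $2\beta$ with constants independent of $\tau$, until $\beta$ is of order $1/\tau$. The last entropy reached then serves as a weight which controls all larger $\beta$.

Exponential entropies go back to Lax [La], and for $\gamma=1$ they are those of Huang and Wang [HW]. The iteration is modeled on Moser [Mo] and Alikakos [Al], and the interaction functional on Bony [Bo]. Riemann invariants were modified by integrals of the solution in [Lu] and by Tsuge [Ts].

## 2. Proof of Theorem 1

The first two lemmas hold both under (1.5) and for $P=\rho$. Under (1.5), $P'(y)/y$ is integrable near $0$, so the Volterra equation
$$\phi(\rho)=1+\beta^2\int_0^\rho\Big(\frac1y-\frac1\rho\Big)P'(y)\phi(y)\,dy$$
has a unique continuous solution, which is positive. For $P=\rho$ take $\phi=\rho^{\alpha-1}$, where $\alpha>1$ and $\alpha(\alpha-1)=\beta^2$. In both cases $\rho^2\phi'=\beta^2\int_0^\rho P'\phi$. Given $R>0$, we put
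$$\phi_\beta=\phi/\phi(2R),\qquad H=h(\rho)-h(2R),\qquad \sigma_\beta=\rho c_\beta.$$

**Lemma 5.** *(i) The pairs (1.7) are strictly convex entropy pairs, and $0<c_\beta<c$. On $\Sigma_M$, the function $(1+u^2)\eta_\beta^\pm$ is bounded and tends to $0$ at the vacuum.*

*(ii) $\phi_\beta\le e^{\beta H_+}$ for all $\rho$, and $\phi_\beta\ge e^{\beta H}$ for $\rho\le2R$.*

*(iii) Let $V\ge c(R)$, $\beta V\ge1$ and $\sigma_*=RP'(R)/(2V)$. For $\rho\ge2R$,*
$$\sigma_\beta\phi_\beta^2\ge\sigma_*e^{2\beta H},\qquad \sigma_\beta\phi_\beta\ge\sigma_*e^{\beta H}.$$

**Proof of Lemma 5.** Write $\phi,\sigma$ for $\phi_\beta,\sigma_\beta$, and let $Y=\sigma\phi=\beta\int_0^\rho P'\phi$. The relations $Y'=\beta c^2\phi$ and $\rho^2\phi'=\beta Y$ give the entropy equations $q_\rho=u\eta_\rho+c^2\eta_u/\rho$ and $q_u=\rho\eta_\rho+u\eta_u$. They also give $(Y^2)'=(\rho c)^2(\phi^2)'$. Since $Y(0)=0$ and $\rho c$ is strictly increasing, $Y<\rho c\phi$, that is, $c_\beta<c$. Hence
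$$0<(\ln\phi)'=\frac{\beta c_\beta}\rho<\beta h',\qquad \sigma'=\beta(c^2-c_\beta^2)>0,\qquad (\ln(\sigma\phi^2))'=\frac\beta\rho\Big(\frac{c^2}{c_\beta}+c_\beta\Big)\ge2\beta h'.\tag{2.1}$$

The function $v\mapsto\ln\phi(1/v)$ has derivative $-\beta\sigma(1/v)$, so its second derivative is positive. Thus $S(v,u)=\phi(1/v)e^{\pm\beta u}$ is strictly convex, and so is $\eta^\pm_\beta=\rho S(1/\rho,m/\rho)$. The last claim in (i) is clear under (1.5). For $P=\rho$ it follows from $\eta_\beta^\pm\le C\rho^{\alpha-\beta}$, $\alpha>\beta$ and $|u|\le M-\ln\rho$.

Part (ii) follows from (2.1). Using (ii), we find
$$\sigma(2R)\ge\beta\int_R^{2R}c^2e^{\beta H}d\rho\ge Rc(R)\big(1-e^{\beta H(R)}\big)\ge Rc(R)\big(1-2^{-c(R)/V}\big)\ge\sigma_*,$$
because $1-2^{-z}\ge z/2$ on $[0,1]$. By (2.1), $\sigma\ge\sigma_*$ and $\sigma\phi^2\ge\sigma_*e^{2\beta H}$ for $\rho\ge2R$. Their product gives the remaining inequality. ∎

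**Lemma 6.** *Let $(\rho,m)$ take values in $\Sigma_M$ and solve $\rho_t+m_x=0$ with $\int\rho_0\,dx=\mu<\infty$. Then $\int\rho\,dx=\mu$ and $\int_{-\infty}^x(\rho-\rho_0)=-\int_0^tm$.*

**Proof of Lemma 6.** On $\Sigma_M$ we have $|m|\le C\sqrt\rho$. Hence $y=\int\rho e^{-|x|/L}dx$ satisfies $|y'|\le C(2y/L)^{1/2}$. Letting $L\to\infty$ gives the conservation of mass, and so $m\in L^\infty_tL^2_x$. The two sides of the second identity have the same $x$-derivative. One tends to $0$ at $-\infty$ and the other lies in $L^2$, so they agree. ∎

We now recall the theory of the homogeneous $\gamma$-law Euler system. For $\gamma>1$, let $\mathcal C$ consist of the entropies
$$\rho\int_{-1}^1\psi(u+zh(\rho))(1-z^2)^{\frac{3-\gamma}{2(\gamma-1)}}dz,\qquad \psi\in C^2\text{ convex}.$$
These are convex and include $\eta^*$ and $\eta_\beta^\pm$. For $\gamma=1$, let $\mathcal C$ consist of $\rho$, $\eta^*$ and the $\eta_\beta^\pm$. The following facts are due to [Di, DCL, LPT, LPS] for $\gamma>1$ and to [HW] for $\gamma=1$.

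* **Existence.** For data in $\Sigma_M$, the vanishing viscosity method gives a global weak solution with values in $\Sigma_M$. It satisfies the entropy inequality, including the initial term, for all $\eta\in\mathcal C$.
* **Compactness.** If a sequence takes values in $\Sigma_M$, and $\eta_t+q_x$ is compact in $H^{-1}_{loc}$ for each $\eta\in\mathcal C$, then a subsequence of $(\rho,m)$ converges a.e.

**Proof of Theorem 1.** Write $U=(\rho,m)$ and $k=a/\tau$. Take $\Delta>0$ with $k\Delta\le1$, and put $t_n=n\Delta$. On $(t_n,t_{n+1})$ let $U^\Delta$ be a solution of the homogeneous system as above, with data $U^{n,+}$, where $U^{0,+}=U_0$. Let $U^{n+1,-}$ be its weak-$*$ trace at $t_{n+1}$. Define $E^\Delta$ by (1.3), and obtain $U^{n,+}$ from $U^{n,-}$ by keeping $\rho$ and replacing $u$ with
$$u+\Delta\big(E^\Delta(x,t_n)-ku\big).$$
Then $U^\Delta\in\Sigma_{M_n}$ on $(t_n,t_{n+1})$, where $M_0\ge0$ and $M_n=M_{n-1}+\Delta\|E^\Delta(t_n)\|_\infty$.

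In case (I), $E^\Delta$ is bounded by Lemma 6. In case (II),
$$|E^\Delta_t|=|m^\Delta|\le M_n\rho^\Delta+1\le M_nE^\Delta_x+M_nb_1+1.$$
Integration along lines of speed $\pm M_n$ gives $\|E^\Delta(t_{n+1})\|_\infty\le\|E^\Delta(t_n)\|_\infty+\Delta(M_nb_1+1)$. In both cases, $M_n$ and $E^\Delta$ are therefore bounded on bounded time intervals, uniformly in $\Delta$.

Let $\eta\in\mathcal C$. By weak lower semicontinuity at the end of each strip and Taylor's formula,
$$\eta(U^\Delta)_t+q(U^\Delta)_x\le\sum_{n\ge1}\Big(\Delta\,\big[(E^\Delta-ku)\eta_u\big](U^{n,-})+O(\Delta^2)\Big)\delta_{t=t_n},\tag{2.2}$$
with initial value $\eta(U_0)$. The left side is thus locally bounded as a measure, and it is bounded in $W^{-1,\infty}_{loc}$. By Murat's lemma [Mu] it is compact in $H^{-1}_{loc}$. Along a subsequence, $U^\Delta\to U$ a.e. and $E^\Delta\to E$ in $L^1_{loc}$, with $E$ given by (1.3).

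It remains to pass to the limit in the source. Put $\tilde U^\Delta=U^{n,-}$ on $(t_{n-1},t_n)$. For $0\le\chi\in C_c^\infty(\mathbb R)$ and a.e. $t$, the homogeneous equations give
$$\Big|\int(\tilde U^\Delta-U^\Delta)\chi\,dx\Big|\le C\Delta,\qquad \int\big(\eta_1^+(\tilde U^\Delta)-\eta^+_1(U^\Delta)\big)\chi\,dx\le C\Delta.$$
Any Young measure of $\tilde U^\Delta$ thus has barycenter $U$, and its mean of $\eta_1^+$ is at most $\eta_1^+(U)$. By strict convexity it is a Dirac mass, so $\tilde U^\Delta\to U$ in $L^1_{loc}$. Now (2.2) yields (1.8), and the mass and momentum equations pass to the limit in the same way. ∎

## 3. Proof of Theorem 2

Differential inequalities are understood in the weak sense, with the initial term included as in (1.8). We first need a product rule.

**Lemma 7.** *Let $f,g\ge0$ satisfy*
$$f_t+(vf)_x\le S,\qquad g_t+(\tilde vg)_x\le\tilde S,$$
*with nonnegative initial values in $L^1\cap L^\infty$. Suppose that $f,g,S,\tilde S\in L^\infty(0,T;L^1\cap L^\infty)$ and $vf,\tilde vg\in L^\infty(0,T;L^2)$. Put $\Psi=\int_x^\infty g$, and let $\Theta\in C^2[0,\infty)$ be nonnegative and nondecreasing. Then*
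$$\frac d{dt}\int f\,\Theta(\Psi)\,dx\le\int\Big[S\,\Theta(\Psi)+f\,\Theta'(\Psi)\big(\|\tilde S_+(t)\|_1-(v-\tilde v)g\big)\Big]dx.$$

**Proof of Lemma 7.** For $t<0$, extend $f,g$ by their initial values, and the fluxes and sources by zero. The two inequalities then hold in distributions on $\mathbb R\times(-\infty,T)$. Mollify them in $(x,t)$, and denote this by a superscript $\delta$.

The mollified fluxes lie in $H^1(\mathbb R)$ and so vanish at infinity. Hence $\Psi^\delta_t\le(\tilde vg)^\delta+\|(\tilde S^\delta)_+\|_1$ and $\Psi^\delta_x=-g^\delta$. Integration by parts gives
$$\frac d{dt}\int f^\delta\Theta(\Psi^\delta)\le\int\Big[S^\delta\Theta(\Psi^\delta)+\Theta'(\Psi^\delta)\Big(f^\delta\|(\tilde S^\delta)_+\|_1+f^\delta(\tilde vg)^\delta-(vf)^\delta g^\delta\Big)\Big].$$
Locally in time, the densities and sources converge in $L^1\cap L^2$, the fluxes converge in $L^2$, and $\Psi^\delta\to\Psi$ boundedly a.e. We may therefore let $\delta\to0$. ∎

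The main estimate concerns the system
$$\rho_t+m_x=0,\qquad m_t+(\rho u^2+P)_x=\rho F-km,\qquad 0<k_0\le k\le\Lambda k_0,\tag{3.1}$$
where $F,k$ are bounded measurable functions of $(x,t)$, and either (1.5) holds or $P=\rho$. Entropy solutions are defined as before, with data in some $\Sigma_M$. We fix
$$K=8000\Lambda.$$
The parameter $\lambda$ below localizes the estimate in space. In case (I) it is zero.

**Lemma 8.** *Consider an entropy solution of (3.1) on $\mathbb R\times(0,T)$, and let $\bar c=\operatorname{ess\,sup}c(\rho)$. Let $G,V,R,\mu>0$ and $A,\lambda\ge0$ satisfy*
$$|F|+\lambda(\bar c+V)\le G,\qquad V\ge\max\{c(R),4G/k_0\},\qquad RP'(R)\ge KG\mu.\tag{3.2}$$
*Put $\mathcal B=\{2^n/V:n=0,1,2,\dots\}$. Suppose that for all $x_0\in\mathbb R$, all $\beta\in\mathcal B$ and a.e. $t<T$,*
$$\int\rho\,e^{-\lambda|x-x_0|/V}dx\le\mu,\qquad \int(\eta_\beta^++\eta_\beta^-)(\rho_0,u_0)\,e^{-\beta\lambda|x-x_0|}dx\le2\mu e^{\beta A}.\tag{3.3}$$
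*Then, with $\nu=G^2/(k_0V)$,*
$$h(\rho)+|u|\le h(2R)+(A-\nu t)_++15\Lambda V.\tag{3.4}$$
*If $\lambda=0$, then also*
$$\int(\eta_\beta^++\eta_\beta^-)\,dx\le2\mu e^{15\Lambda\beta V}\qquad\text{for }\beta\in\mathcal B\text{ and a.e. }t\in(A/\nu,T).\tag{3.5}$$

By Lemma 5(ii), the second condition in (3.3) follows from the first one at $t=0$ whenever
$$A\ge\|u_0\|_\infty+\big(h(\|\rho_0\|_\infty)-h(2R)\big)_+.\tag{3.6}$$

**Proof of Lemma 8.** The change of variables $(x,t)\to(k_0x,k_0t)$ divides $k,F,G,\lambda$ by $k_0$ and multiplies $\mu$ by $k_0$. We may therefore assume $k_0=1$. Then $\lambda\le G/V\le1/4$.

*Step 1: a two-velocity system.* For $\beta\in\mathcal B$ and $x_0\in\mathbb R$, put
$$\ell=(A-\nu t)_++\lambda|x-x_0|,\qquad f_\beta^\pm=\eta_\beta^\pm e^{-\beta\ell},\qquad r_\beta=\sqrt{f_\beta^+f_\beta^-}=\rho\phi_\beta e^{-\beta\ell}.$$
We omit $\beta$ when it is fixed. Let $\tilde F=F-c_\beta\ell_x$ and $k^\pm=k\pm\ell_x$, so that $|\tilde F|\le G$ and $\frac34\le k^\pm\le\frac54\Lambda$. The entropy inequalities give
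$$f^\pm_t+\big((u\pm c_\beta)f^\pm\big)_x\le\beta(\nu\pm\tilde F\mp k^\pm u)f^\pm\le S^\pm,\tag{3.7}$$
where
$$S^\pm=\beta(\nu\pm\tilde F)f^\pm+k^\pm(r-f^\pm).$$
The second inequality in (3.7) is $-ze^z\le1-e^z$ with $z=\pm\beta u$.

We check integrability. By Lemma 5(i), $f^\pm$ is bounded and $|(u\pm c_\beta)f^\pm|\le C\sqrt{f^\pm}$. Also $|S^\pm|\le C(f^++f^-)$. For $L\ge1$, the function $y=\int(f^++f^-)e^{-|x|/L}dx$ therefore satisfies $y'\le C(y+1)$ and $y(0)\le2\mu$, with $C$ independent of $L$ and $x_0$. Letting $L\to\infty$, we see that
$$N_\beta(t)=\int(f^++f^-)\,dx,\qquad B_\beta=\max\Big\{2\mu,\ \sup_{x_0}\operatorname*{ess\,sup}_{t<T}N_\beta\Big\}$$
are finite, and that Lemma 7 applies. Put
$$I_\beta=\int r\,dx,\qquad D_\beta=\int\big(\sqrt{f^+}-\sqrt{f^-}\big)^2dx=N_\beta-2I_\beta.$$

Let $\kappa$ be the element of $\mathcal B$ with $\frac18<\kappa G\le\frac14$. In Steps 2–4 we take $\beta\le\kappa$ and write
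$$\varepsilon=\beta G\le\tfrac14,\qquad \langle y\rangle_\beta(t)=\varepsilon^2\int_0^te^{-\varepsilon^2(t-t')}y(t')\,dt'.$$

*Step 2: dissipation.* We have
$$S^++S^-=\beta\nu(f^++f^-)+(\beta\tilde F-\ell_x)(f^+-f^-)-k\big(\sqrt{f^+}-\sqrt{f^-}\big)^2.$$
Since $\beta V\ge1$, we have $\beta\nu\le\varepsilon^2$, and (3.2) gives $|\beta\tilde F-\ell_x|\le\varepsilon$. By the Cauchy–Schwarz inequality,
$$\varepsilon\int|f^+-f^-|\,dx\le\varepsilon\sqrt{D(D+4I)}\le\tfrac12D+4\varepsilon^2I.$$
Using $N=D+2I$, we obtain $N'+\varepsilon^2N+\frac14D\le8\varepsilon^2I$. We integrate, recalling that $N(0)\le2\mu\le B$ and $I\le B/2$:
$$N_\beta\le2\mu+8\langle I_\beta\rangle_\beta,\qquad \langle D_\beta\rangle_\beta\le20\varepsilon^2B_\beta.\tag{3.8}$$

*Step 3: interaction.* Let $Q=\iint_{x<y}f^+(x,t)f^-(y,t)\,dx\,dy$, so that $0\le Q\le B^2/4$. Since $|r-f^+|+|r-f^-|=|f^+-f^-|$,
$$\|S^+\|_1+\|S^-\|_1\le\tfrac54\varepsilon B+\tfrac54\Lambda\sqrt{2BD}.$$
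Lemma 7 with $\Theta(z)=z$ gives
$$Q'+2\int c_\beta r^2dx\le B\big(\|S^+\|_1+\|S^-\|_1\big).$$
Add $\varepsilon^2Q$ to both sides, take the time average and use (3.8). This gives
$$2\Big\langle\int c_\beta r^2dx\Big\rangle_\beta\le\Big(\tfrac18+\tfrac54+\tfrac54\sqrt{40}\,\Lambda\Big)\varepsilon B^2\le10\Lambda\varepsilon B^2.$$
By Lemma 5(iii) and $\sigma_*\ge KG\mu/(2V)$,
$$\langle J_\beta\rangle_\beta\le\frac{\beta V}{800}\,\frac{B_\beta^2}\mu,\qquad\text{where } J_\beta=\int_{\{\rho\ge2R\}}\rho\,e^{2\beta(H-\ell)}dx.\tag{3.9}$$

*Step 4: iteration.* First let $\beta=1/V$. We claim that
$$\langle I_\beta\rangle_\beta\le\mu+\Big(3\mu\sup_{x_0}\langle J_\beta\rangle_\beta\Big)^{1/2}.\tag{3.10}$$
Put $\omega_y(x)=e^{-\lambda|x-y|/V}$ and $\varrho(x)=\big\langle\rho\,e^{2\beta(H-(A-\nu t)_+)}1_{\{\rho\ge2R\}}\big\rangle_\beta$. By Lemma 5(ii), (3.3) and the Cauchy–Schwarz inequality,
$$\langle I_\beta\rangle_\beta\le\mu+\Big(\mu\int\varrho\,\omega_{x_0}dx\Big)^{1/2},\qquad \langle J_\beta\rangle_\beta=\int\varrho\,\omega_{x_0}^2dx.$$
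This proves (3.10) if $\lambda=0$. If $\lambda>0$, the inequality $\omega_{x_0}(y)\ge\omega_{x_0}(x)\omega_y(x)$ gives
$$\omega_{x_0}(x)\le\frac{3\lambda}{2V}\int\omega_{x_0}(y)\,\omega_y(x)^2dy.$$
Hence $\int\varrho\,\omega_{x_0}\le3\sup_y\int\varrho\,\omega_y^2$, and (3.10) follows again.

By (3.8)–(3.10), $B_{1/V}\le10\mu+\frac12B_{1/V}$. Thus $B_{1/V}\le20\mu$.

Next, $I_{2\beta}\le\mu+J_\beta$ by Lemma 5(ii), and $\langle J_\beta\rangle_{2\beta}\le4\langle J_\beta\rangle_\beta$. Put $y_n=B_{2^n/V}/\mu$. As long as $2^{n+1}/V\le\kappa$, (3.8) and (3.9) give
$$y_{n+1}\le10+2^{n-3}y_n^2,\qquad y_0\le20.$$
By induction, $y_n\le2^{-n}20^{2^n}$. Since $20<e^3$,
$$B_\beta\le\frac{\mu}{\beta V}e^{3\beta V}\qquad(\beta\in\mathcal B,\ \beta\le\kappa).\tag{3.11}$$

*Step 5: the exponents $\beta\ge\kappa$.* Let $\bar B=\mu e^{3\kappa V}/(\kappa V)$, $g=f_\kappa^-$ and $p=\kappa u$. By (3.11) and the choice of $\kappa$,
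$$\|g\|_1\le\bar B,\qquad \|(S_\kappa^-)_+\|_1\le\big(\tfrac5{16}+\tfrac58\Lambda\big)\bar B\le\Lambda\bar B,\qquad \frac{\sigma_*}{\bar B}\ge500\Lambda e^{-3\kappa V}.\tag{3.12}$$
By the first inequality in (3.7), $f=f_\beta^+$ admits the source
$$S=\frac\beta\kappa\big(1-k^+\min\{p,4\Lambda\}\big)f,$$
and $|S|\le C(f_\beta^++f_\beta^-)$. We apply Lemma 7 with $\Theta(z)=\exp(\beta z/(\kappa\bar B))$, for which $1\le\Theta(\Psi)\le e^{\beta V}$. The function $W=\int f\,\Theta(\Psi)\,dx$ satisfies
$$W'\le\frac\beta\kappa\int(Z-1)f\,\Theta(\Psi)\,dx,\qquad Z=\Lambda+2-k^+\min\{p,4\Lambda\}-\frac{c_\kappa g}{\bar B}.$$
With $p_-=\max\{-p,0\}$, we always have $Z\le3\Lambda(1+p_-)-c_\kappa g/\bar B$. We distinguish three regions.

* Where $p\ge4\Lambda$, we have $Z\le\Lambda+2-3\Lambda\le0$.
* Where $p<4\Lambda$ and $H\ge\ell+7\Lambda V$, Lemma 5(iii) and (3.12) give
$$\frac{c_\kappa g}{\bar B}\ge500\Lambda e^{\kappa(H-\ell-3V)-p}\ge500\Lambda e^{4\Lambda-p}\ge500\Lambda(1+p_-).$$
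So again $Z\le0$.
* Elsewhere, $(1+p_-)e^{\beta u}\le e^{4\Lambda\beta V}$, because $\beta\ge\kappa\ge1/V$. Also $\phi_\beta e^{-\beta\ell}\le e^{7\Lambda\beta V}e^{-(\ell-H_+)_+/V}$ by Lemma 5(ii). Hence
$$Zf\,\Theta(\Psi)\le3\Lambda e^{12\Lambda\beta V}\rho\,e^{-(\ell-H_+)_+/V}.$$

Let $\mu'=\mu$ if $\lambda=0$, and $\mu'=\mu\exp(\|H_+\|_\infty/V)$ otherwise. This number is finite and independent of $\beta$. By (3.3),
$$W'\le\frac\beta\kappa\big(3\Lambda\mu'e^{12\Lambda\beta V}-W\big),\qquad W(0)\le2\mu e^{\beta V}.$$
Hence $\int f_\beta^+dx\le W\le\mu'e^{15\Lambda\beta V}$. The reflection $(x,u,F)\to(-x,-u,-F)$ gives the same bound for $f_\beta^-$. Together with (3.11), we have
$$N_\beta\le2\mu'e^{15\Lambda\beta V}\qquad\text{for all }\beta\in\mathcal B,$$
which proves (3.5).

Finally, Lemma 5 gives $\phi_\beta\ge d(\rho)e^{\beta H}$ with $d=\min\{1,(\sigma_*/(\rho c))^{1/2}\}$. Therefore
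$$\int\rho\,d(\rho)\,e^{\beta(H+|u|-\ell-15\Lambda V)}dx\le2\mu'.$$
Letting $\beta\to\infty$ shows that $H+|u|\le\ell+15\Lambda V$ a.e. on $\{\rho>0\}$. Taking the infimum over rational $x_0$ gives (3.4). ∎

**Proof of Theorem 2 in case (I).** By Lemma 6, the mass is $\mu$ and $|E|\le|E_-|+\mu+\|b\|_1$. Apply Lemma 8 with
$$F=E,\quad k_0=a_0/\tau,\quad \lambda=0,\quad G=\bar E,\quad A=\|u_0\|_\infty,\quad V=\max\{c(R),4\tau\bar E/a_0\}.$$
Since $T$ is arbitrary, we obtain (1.10), and hence (1.9). ∎

**Proof of Theorem 2 in case (II).** Fix $T$, and define the finite numbers
$$M_T=1+\operatorname*{ess\,sup}_{\mathbb R\times(0,T)}\big(h(\rho)+|u|\big)_+,\qquad E_T=1+\sup_{\mathbb R\times[0,T]}|E|.$$
All constants below are independent of $T$ and of $\tau\le1$. Note that $\bar c\le CM_T$.

*Step 1: $M_T\le CE_T$.* Let $0<\delta<1$ and $C_\delta\ge\max\{1,8/a_0\}$, both to be chosen. Put
$$V=\delta M_T+C_\delta E_T,\qquad G=\frac{a_0V}4,\qquad \lambda=\frac G{2(\bar c+V)}.$$
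Then $|E|+\lambda(\bar c+V)\le G$ and $4G/k_0=\tau V\le V$. Since $\rho=E_x+b$, for $0\le t\le T$ we have
$$\int\rho\,e^{-\lambda|x-x_0|/V}dx\le2E_T+\frac{2b_1V}\lambda=:\mu\le\frac{CV}\delta.$$
Thus $KG\mu\le C_1V^2/\delta$, with $C_1\ge1$ independent of $\delta$ and $C_\delta$.

Define $R\ge1$ by $R^\gamma=C_1V^2/\delta$. Then $c(R)=(C_1/\delta)^{(\gamma-1)/(2\gamma)}V^{1-1/\gamma}$. If $C_\delta$ is large enough, we therefore have $c(R)\le V$ and $h(2R)\le C(\gamma)V$. Lemma 8 applies, with $A\le C$ given by (3.6). It yields $M_T\le C_2V$, where $C_2$ is independent of $\delta$. Choosing $\delta\le1/(2C_2)$, we obtain
$$M_T\le CE_T.\tag{3.13}$$

*Step 2: a local energy estimate.* We use a weighted form of the energy and multiplier argument in [HLYY]. The field is Lipschitz on $\mathbb R\times[0,T]$, with $E_t=-m$ and $E_x=\rho-b$. The energy inequality becomes
$$\big(\eta^*+\tfrac12E^2\big)_t+q^*_x\le-\frac a\tau\rho u^2.\tag{3.14}$$
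Multiplying the momentum equation by $-E$ gives
$$\Big(\frac a{2\tau}E^2-mE\Big)_t+\Big(\frac{E^3}3-E(\rho u^2+P)\Big)_x=b\rho u^2-bE^2-(\rho-b)P.\tag{3.15}$$
Let $\Gamma=(b_1+2)\max\{1,1/a_0\}$, and put
$$\mathcal L=\Gamma\big(\eta^*+\tfrac12E^2\big)+\tfrac a2E^2-\tau mE,\qquad \Phi=\Gamma q^*+\tau\Big(\frac{E^3}3-E(\rho u^2+P)\Big),$$
$$\mathcal D=\frac{\rho u^2}\tau+\tau\big(b_0E^2+\tfrac12\rho P+1\big).$$
Adding $\Gamma$ times (3.14) and $\tau$ times (3.15), we get
$$\mathcal L_t+\Phi_x\le-\mathcal D+C\tau.\tag{3.16}$$

We claim that $|\Phi|\le C(M_T+E_T)\mathcal D$. This is clear for the terms containing $E$. Next, $(|e|+P)^2/\rho\le CM_T^2(1+\rho P)$, so $|u|(|e|+P)\le CM_T\mathcal D$. Where $|u|\le2M_T$, we have $\rho|u|^3\le2M_T\mathcal D$. The case $|u|>2M_T$ occurs only for $\gamma=1$. There $\rho\le e^{-|u|/2}$, so $\rho|u|^3\le C(\rho u^2)^{1/2}\le C\mathcal D$. The claim follows.

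By (3.13) we can choose $L=C_3E_T$, with $C_3\ge1$, so that $|\Phi|\le L\mathcal D/2$. Let $\omega=e^{-|x-x_0|/L}$ and $y=\int\omega\mathcal L\,dx$. We have $2|mE|\le\rho u^2+\rho E^2$, and
$$\int\omega\rho E^2dx=\int\Big(\omega bE^2-\omega'\frac{E^3}3\Big)dx\le(b_1+1)\int\omega E^2dx.$$
Since $-1\le e\le C(1+\rho P)$, it follows that
$$\frac12\int\omega E^2dx-CL\le y\le\frac C\tau\int\omega\mathcal D\,dx.$$
Testing (3.16) with $\omega$ now gives
$$y'\le-\frac12\int\omega\mathcal D\,dx+C\tau L\le-\frac\tau Cy+C\tau L,\qquad y(0)\le CL.$$
Hence $y\le CL$, and
$$\int e^{-|x-x_0|/L}E(x,t)^2dx\le CE_T\qquad(x_0\in\mathbb R,\ 0\le t\le T).\tag{3.17}$$

*Step 3: conclusion.* Let $z=E(x_0,t)$. Since $E_x\ge-b_1$, we have $|E|\ge|z|/2$ on an interval of length $|z|/(2b_1)$ with endpoint $x_0$. This interval lies to the right of $x_0$ if $z>0$, and to the left if $z<0$. On it $\omega\ge e^{-1/(2b_1)}$, because $|z|\le L$.

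Thus (3.17) gives $|z|^3\le CE_T$, and so $(E_T-1)^3\le CE_T$. Therefore $E_T\le C$, and $M_T\le C$ by (3.13). Since $T$ is arbitrary, Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

We rescale as in Lemma 8, so that $k_0=1$, and keep the names $\mu,\bar E,t$ for the rescaled quantities. Then $\rho_1=\mu^{2/(\gamma+1)}$ and $t_*=64A_0/c(\rho_1)$. We use Lemma 8 with $\lambda=0$. Put
$$R_0=(K\mu/4)^{\frac2{\gamma+1}}\ge\rho_1,\qquad R_j=2^{-j}R_0,\qquad G_j=\frac{R_j^\gamma}{K\mu}.$$
Whenever $G=R^\gamma/(K\mu)$, we have
$$4G/c(R)=(R/R_0)^{(\gamma+1)/2}.\tag{4.1}$$

Suppose first that $\bar E>G_0$. Take $G=\bar E$, $R=(K\mu\bar E)^{1/\gamma}$, $V=4\bar E$ and $A=A_0$. By (4.1), conditions (3.2) hold, and $A/\nu=4A_0/\bar E\le t_*$. So (3.4) gives (1.11).

Now suppose that $\bar E\le G_0$. Let $V_j$ be the integer power of $2$ in $[c(R_j),2c(R_j))$. By (4.1), the triple $(G_j,V_j,R_j)$ satisfies (3.2) as long as $G_j\ge\bar E$. Put
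$$t_j=\tfrac12t_*+C_4\mu^2\big(R_j^{-\gamma-1}-R_0^{-\gamma-1}\big),$$
with $C_4=C_4(\gamma,\Lambda)$ large. We claim that, for such $j$ and a.e. $t>t_j$, the inequality in (3.5) holds with $(V,R)=(V_j,R_j)$, and
$$h(\rho)+|u|\le h(2R_j)+15\Lambda V_j\le h(2e^{30\Lambda}R_j).\tag{4.2}$$
The second inequality holds because $h'=c/\rho$ and $c$ is nondecreasing.

For $j=0$ the claim is Lemma 8 with $A=A_0$, since $A_0V_0/G_0^2\le t_*/2$.

Assume it for $j$, and let $G_{j+1}\ge\bar E$. For a.e. $t'>t_j$, the restriction of the solution to $t>t'$ is an entropy solution with data $(\rho,m)(\cdot,t')$. The exponents $2^n/V_{j+1}$ are among the exponents $2^n/V_j$. By Lemma 5(ii), normalizing $\phi_\beta$ at $2R_{j+1}$ instead of $2R_j$ multiplies it by at most $e^{\beta(h(2R_j)-h(R_j))}$. Hence (3.3) holds at the initial time $t'$ with
$$A=15\Lambda V_j+h(2R_j)-h(R_j)\le Cc(R_{j+1}).$$
The waiting time in Lemma 8 is $AV_{j+1}/G_{j+1}^2\le C\mu^2R_{j+1}^{-\gamma-1}\le t_{j+1}-t_j$. Letting $t'\downarrow t_j$ proves the claim for $j+1$.

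Given $t>t_*$, take the largest $j$ with $G_j\ge\bar E$ and $t_j<t$. If $G_{j+1}<\bar E$, then $R_j\le2(K\mu\bar E)^{1/\gamma}$. Otherwise $t\le t_{j+1}$, so $t/2\le C_4\mu^2R_{j+1}^{-\gamma-1}$ and $R_j\le C(\mu^2/t)^{1/(\gamma+1)}$. In both cases (4.2) gives (1.11) after we undo the scaling. ∎

## 5. Proof of Theorem 4

With Theorem 2 in hand, we can follow Marcati and Natalini [MN2]. Inequality (3.14) holds in both cases (I) and (II). By (1.9), $\eta^*+E^2/2$ is uniformly bounded, and
$$|q^*|\le C(\rho u^2)^{1/2}\le\frac{a_0}{2\tau}\rho u^2+C\tau.$$
Put $\pi^\tau(x,s)=(\rho u^2)(x,s/\tau)$. Testing (3.14) with $e^{-|x|}$ gives
$$\int_0^{s_0}\!\!\int e^{-|x|}\pi^\tau\,dx\,ds\le C\tau^2(1+s_0)\qquad(s_0>0).$$
Since $(j^\tau)^2=n^\tau\pi^\tau/\tau^2$, the currents are bounded in $L^2_{loc}$. Moreover $\pi^\tau$ is uniformly bounded and tends to $0$ in $L^1_{loc}$. The scaled equations are
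$$n^\tau_s+j^\tau_x=0,\qquad(\tau^2j^\tau)_s+\big(\pi^\tau+P(n^\tau)\big)_x=n^\tau\Upsilon^\tau-aj^\tau.\tag{5.1}$$
Their right sides are bounded in $L^2_{loc}$, hence compact in $H^{-1}_{loc}$.

Pass to a subsequence with weak limits $n$ and $j$, and denote other weak limits by a bar. The div–curl lemma [Ta] gives $\overline{nP(n)}=n\,\overline{P(n)}$. The Young measure $\vartheta$ of $n^\tau$ thus satisfies
$$\iint(y-z)\big(P(y)-P(z)\big)\,d\vartheta(y)\,d\vartheta(z)=0.$$
As $P$ is strictly increasing, $\vartheta$ is a Dirac mass. Hence $n^\tau\to n$ in $L^p_{loc}$ for all $p<\infty$.

The function $\Upsilon^\tau-E_0$ is uniformly bounded and uniformly Lipschitz in $x$. Its $s$-derivative $-j^\tau$ is bounded in $L^2_{loc}(\mathbb R\times[0,\infty))$. The family is therefore locally equicontinuous, and a subsequence converges locally uniformly. Passing to the limit in (5.1) and in $\Upsilon^\tau_x=n^\tau-b$ gives (1.12). The bounds on $n$ and $\Upsilon$ follow from (1.9). ∎
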